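# Ferromagnetic long-range order at arbitrary superexchange in dilute Heisenberg magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nearest-neighbour antiferromagnetic superexchange, however strong, does not suppress the ferromagnetism of a three-dimensional dilute classical Heisenberg magnet whose ferromagnetic couplings have a sufficiently large but finite range $\lambda$. We obtain the magnetization exactly as $\lambda\to\infty$. It is unsaturated when pairs cant, and the Curie temperature stays strictly above the value found by discarding all paired spins. The proof of spontaneous order requires that the exponentially rare clusters of more than $\lambda^{1/7}$ impurities be removed. When they are kept, the same lower bound on the magnetization holds down to fields of order $\exp(-c\lambda^{1/7})$.

## I. INTRODUCTION

Magnetic impurities in a host such as GaMnAs interact in two ways. The carriers transmit an extended ferromagnetic coupling, while superexchange couples nearest neighbours antiferromagnetically. Bouzerar, Bouzerar and Cépas [1] argued that a dominant superexchange only cants the spins that have a neighbour, so that ferromagnetism survives. They minimized the energy of finite samples and estimated the Curie temperature with a local random phase approximation for spins of reduced length. This contradicted Monte Carlo results for a related model [2]. Whether a frustrated dilute Heisenberg magnet of this kind orders in the thermodynamic limit has not, to our knowledge, been settled.

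The available rigorous methods do not apply. Infrared bounds [3] need reflection positivity, which dilution destroys. Balaban's expansion [4] concerns the homogeneous ferromagnet. The results for planar spins [5] and diluted planar spins [6], and the recent proof for the quantum ferromagnet [7], assume ferromagnetic couplings. The multiscale method of Ref. [8] allows weak inhomogeneity in unfrustrated quantum antiferromagnets, but does not reach positive temperature in three dimensions. Finally, the Lebowitz–Penrose theorem [9] gives the free energy at infinite range and says nothing about order at finite range.

In this paper we prove order at finite range. The key observation is that a frustrated cluster, probed only through slowly varying ferromagnetic couplings, has nonnegative moments of every order, just as a ferromagnet does.

Section II states the results and their consequences. Section III treats a single cluster. Section IV establishes order at the scale $\lambda$, Section V bounds the twists of the order parameter, and Section VI extends the order to all scales.

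As in Ref. [1], we consider classical unit spins on the fcc lattice, with

$$
H=-\frac12\sum_{i,j}x_ix_jJ_{ij}\,\vec S_i\cdot\vec S_j+J_{AF}\sum_{\langle ij\rangle}x_ix_j\,\vec S_i\cdot\vec S_j,\qquad J_{ij}=J_0e^{-r_{ij}/\lambda}.\tag{1}
$$

The quenched variables $x_i$ are independent, and equal 1 with probability $x$ and 0 otherwise. We assume $0<x<x_c$, where $x_c\approx0.20$ is the site percolation threshold. Lengths are in units of the nearest-neighbour distance, and $J_0$ is fixed by $\sum_jJ_{ij}=J$. We write $\beta=1/T$ and $K=\beta J_{AF}$.

## II. MAGNETIZATION AND CURIE TEMPERATURE

A *cluster* $\Gamma$ is a nearest-neighbour connected component of occupied sites. Let $\vec M_\Gamma$ be its total spin and $\langle\cdot\rangle_\Gamma$ its thermal average with the superexchange alone. For the cluster $\Gamma_0$ of the origin, $\mathbb P(|\Gamma_0|>n)\le e^{-cn}$ with $c=c(x)>0$ [10]. Define

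$$
f(h)=\mathbb E\Big[\frac{x_0}{|\Gamma_0|}\ln\big\langle e^{hM^z_{\Gamma_0}}\big\rangle_{\Gamma_0}\Big],\qquad \Phi(m)=f(\beta Jm)-\tfrac12\beta Jm^2 .\tag{2}
$$

This is the mean-field functional of the cluster model long used for dilute semiconductors [11]. For $h\ge0$ we have $0\le f'(h)\le x$, so the maximizers of $\Phi$ on $m\ge0$ form a compact set $\mathcal M\subset[0,x]$. Let $m_-$ and $m_+$ be its smallest and largest elements.

The *pruned* model is (1) after deletion of all clusters of more than $n=\lfloor\lambda^{1/7}\rfloor$ sites. Let $\Pi(h_0)$ be minus its quenched free energy per lattice site in an external field $h_0$. Its spontaneous magnetization per lattice site is $m_s(\lambda)=\Pi'(0^+)$.

**Theorem 1.** For every $T>0$ and every finite $J_{AF}\ge0$,

$$
m_-\le\liminf_{\lambda\to\infty}m_s(\lambda)\le\limsup_{\lambda\to\infty}m_s(\lambda)\le m_+ .
$$

In particular, if $m_->0$, the pruned model is spontaneously magnetized at every sufficiently large finite $\lambda$.

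**Theorem 2.** There is $c'>0$ such that the magnetization of the unpruned infinite system is at least $m_--o(1)$ as $\lambda\to\infty$, for all fields $h_0\ge J\exp(-c'\lambda^{1/7})$.

Before the proofs, let us draw the consequences. We write $\mathcal L(h)=\coth h-1/h$.

*Survival of the order.* Isolated spins have density $x_{\rm eff}=x(1-x)^{12}$, and every other cluster contributes a nonnegative amount to $f'$. Hence $\Phi'>0$ below the largest root of $m=x_{\rm eff}\mathcal L(\beta Jm)$. This root is a lower bound on $m_-$ that does not depend on $J_{AF}$.

*Curie temperature.* We have $m_->0$ as soon as $\Phi''(0)>0$, that is,

$$
3T<J\,\mathbb E\Big[x_0\,\langle|\vec M_{\Gamma_0}|^2\rangle_{\Gamma_0}/|\Gamma_0|\Big].\tag{3}
$$

An open chain of three spins has $\langle|\vec M|^2\rangle=1+2[1-\mathcal L(K)]^2\ge1$. There are 42 such chains per site, of which 12 have 23 adjacent sites and 30 have 24. For every $J_{AF}$, the system therefore orders at large $\lambda$ if

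$$
3T/J<x_{\rm eff}+x^3\big[12(1-x)^{23}+30(1-x)^{24}\big].\tag{4}
$$

Ref. [1] identified the strong-coupling plateau with the system of isolated spins, which gives only the first term. At $x=0.05$ that term is $0.54$ of the value at $J_{AF}=0$, and (4) gives $0.57$.

For small $x$, condition (3) is also necessary for a nonzero limiting magnetization. Indeed, a single spin satisfies $\ln(\sinh h/h)\le h^2/6-c\min(h^2,h^4)$. For any other cluster, $\ln\langle e^{hM^z}\rangle$ exceeds its quadratic term by at most $|\Gamma|^4\min(h^2,h^4)$, and these excesses have total weight $O(x^2)$. So $f(h)<f''(0)h^2/2$ for $h\neq0$, and $m_+=0$ when (3) fails. A pair has $\langle|\vec M|^2\rangle=2[1-\mathcal L(K)]$. The limiting Curie temperature thus obeys, uniformly in $J_{AF}$,

$$
3T_C/J=x-12x^2\mathcal L(J_{AF}/T_C)+O(x^3).\tag{5}
$$

*Canting.* Pairs have density $6x^2(1-x)^{18}$. As $T\to0$, a pair in the field $Jx$ cants with $\cos\theta=Jx/2J_{AF}$ when $J_{AF}>Jx/2$. Since $m_+\le f'(\beta Jx)$, in this regime

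$$
x_{\rm eff}\le\liminf_{T\to0}m_-\le\limsup_{T\to0}m_+\le x-6x^2(1-x)^{18}\big(2-Jx/J_{AF}\big).\tag{6}
$$

The ordered phase is therefore unsaturated.

## III. A SINGLE FRUSTRATED CLUSTER

Consider planar spins $\rho_je^{i\phi_j}$, $j\in\Gamma$, with $\rho_j\ge0$ and weight $w(\phi)=\exp\sum_{i<j}\kappa_{ij}\cos(\phi_i-\phi_j)$. The $\kappa_{ij}$ may have any signs. Suppose that $|\Gamma|+\sum_{i<j}|\kappa_{ij}|\le A$.

**Lemma 1.** There is an absolute constant $c>0$ with the following property. If all entries of the real vectors $v^\alpha,v'^\alpha$ are within $\epsilon_0=c/A^2$ of 1, then for all $N,N'$,

$$
I=\int d\phi\;w(\phi)\prod_{\alpha=1}^{N}\Big(\sum_jv_j^\alpha\rho_je^{i\phi_j}\Big)\prod_{\alpha=1}^{N'}\Big(\sum_jv_j'^\alpha\rho_je^{-i\phi_j}\Big)\ge0 .
$$

The essential point is that $\epsilon_0$ does not depend on $N$.

*Proof.* The symmetry $\phi\to-\phi$ makes $I$ real, and rotation invariance makes it vanish unless $N=N'$. We may assume $N\ge1$ and, by continuity, all $\rho_j>0$.

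We first shift the contours, $\phi_j\to\phi_j-iy_j$. Put

$$
Z_\alpha=\sum_jv^\alpha_j\rho_je^{y_j},\qquad Z'_\alpha=\sum_jv'^\alpha_j\rho_je^{-y_j},
$$

and let $\mu^\alpha_j$, $\mu'^\alpha_j$ be the terms of these sums divided by $Z_\alpha$, $Z'_\alpha$. Choose $y$ to minimize $\sum_\alpha\ln(Z_\alpha Z'_\alpha)$. A minimum exists, because this function is invariant under constant shifts and diverges with $\max y-\min y$. At the minimum, the families $\mu^\alpha$ and $\mu'^\alpha$ have the same mean $\mu$. Explicitly,

$$
e^{2y_j}=\frac{\sum_\alpha v'^\alpha_j/Z'_\alpha}{\sum_\alpha v^\alpha_j/Z_\alpha}.
$$

Thus $|y_i-y_j|\le3\epsilon_0$, and $\mu_j^\alpha,\mu_j'^\alpha$ differ from $\mu_j$ by at most $C\epsilon_0\mu_j$.

Set $X=\sum_j\mu_je^{i\phi_j}$, $a_\alpha=\sum_j(\mu^\alpha_j-\mu_j)e^{i\phi_j}$ and $a'_\alpha=\sum_j(\mu'^\alpha_j-\mu_j)e^{-i\phi_j}$. Then $\sum_\alpha a_\alpha=0$ and

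$$
|a_\alpha|=\Big|\sum_j(\mu_j^\alpha-\mu_j)(e^{i\phi_j}-X)\Big|\le C\epsilon_0\sqrt{1-|X|^2},
$$

and likewise for $a'_\alpha$. Now $I$ is a positive multiple of $I(1)$, where

$$
I(t)=\int d\phi\;w(\phi-ity)\prod_\alpha(X+ta_\alpha)(\bar X+ta'_\alpha)
$$

is entire in $t$ and $I(0)=\int w|X|^{2N}>0$.

Let $|t|=100$ and $\sigma=1/(4A^2)$. For $c$ small enough, $|w(\phi-ity)|\le e\,w(\phi)$. By the arithmetic–geometric mean inequality and $\sum a_\alpha=\sum a'_\alpha=0$, the modulus of the product is at most

$$
\big[|X|^2+\sigma^2(1-|X|^2)\big]^N\le\big[\sigma+(1-\sigma)|X|\big]^{2N}.
$$

Let $c_N$ be the average of $(\cos\chi)_+^{2N}$ over $\chi$. Averaging over a global rotation by $\chi$ gives

$$
c_N\!\int w|X|^{2N}=\int w\,(\mathrm{Re}X)_+^{2N},\qquad c_N\!\int w\,[\sigma+(1-\sigma)|X|]^{2N}\le\int w\,[\sigma+(1-\sigma)\mathrm{Re}X]_+^{2N}.
$$

Put $\nu=1/(2A)$. The ratio $\sin[(1-\nu)\phi/2]/\sin(\phi/2)$ increases on $(0,\pi]$, and $\sigma\le\sin^2(\pi\nu/2)$. Hence

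$$
\sigma+(1-\sigma)\cos\phi\le\cos[(1-\nu)\phi]\qquad(|\phi|\le\pi).
$$

We insert this in the last integral and change variables to $(1-\nu)\phi_j$. The Jacobian and the change of $w$ together cost at most $e^{2\pi\nu A}=e^\pi$. Therefore $|I(t)|\le e^{\pi+1}I(0)<63\,I(0)$ on $|t|=100$. Cauchy's estimates give $|I(1)-I(0)|\le\frac{63}{99}I(0)$, so $I(1)>0$. ∎

## IV. ORDER AT THE SCALE OF THE COUPLINGS

We work with the pruned model in zero field. Primitive coordinates identify the lattice with $\mathbb Z^3$. Each cluster is assigned to its lexicographically first site, and a region is understood to contain the clusters assigned to its sites.

Fix a small $\varepsilon>0$. We divide the lattice into cubic *cells* $b$ of side $s=\lceil\zeta\lambda\rceil$ and volume $V=s^3$, and group these into cubic *boxes* $z$ of $\ell^3$ cells. The parameters $\zeta$ and $\ell$ are chosen below. The sample $\Lambda$ is a cube of $L^{k_*}$ boxes on a side, with free boundaries. Here $L$ is an absolute constant fixed in Section VI, and $k_*\ge1$ is arbitrary. The range $\lambda$ is always taken large after all other parameters have been fixed.

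Let $\vec M_b=V\vec m_b$ be the spin of a cell. For large $\lambda$, $|\vec m_b|\le2$. From now on, $\mathbb P$ includes the disorder, the thermal average and all auxiliary variables.

A family of events $E_a$ is *rare* if $\mathbb P(\bigcap_{a\in\mathcal A}E_a)\le p^{|\mathcal A|}$ for all finite $\mathcal A$, where $p\to0$ as $\lambda\to\infty$, uniformly in $k_*$. Suppose that each $E_a$ implies one of boundedly many events from finitely many rare families, and that each of those events is used by boundedly many $a$. Then $E_a$ is rare. Indeed, there are at most $C^{|\mathcal A|}$ choices of witnesses, and each choice contains $|\mathcal A|/C$ distinct witnesses from one family.

### A. Size of the local moment

A cell is *deviating* if $|\vec m_b|$ is farther than $\varepsilon$ from $\mathcal M$. A box is *weak* if more than a fraction $\varepsilon$ of its cells deviate. The following estimate is of the Lebowitz–Penrose type [9].

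**Lemma 2.** For $\zeta$ small, and then $\ell$ large, weak boxes are rare.

*Proof.* Let $f_b(h)=V^{-1}\sum_{\Gamma\text{ in }b}\ln\langle e^{hM^z_\Gamma}\rangle_\Gamma$. Call a box *typical* if $|f_b-f|\le\zeta$ on $[0,2\beta J]$ for all its cells. The functions $f_b$ are 2-Lipschitz, and the deleted density tends to zero. By the ergodic theorem, a box is typical with probability tending to 1. Boxes that do not touch are independent, so atypical boxes are rare.

Take a typical box, with $|z|=\ell^3V$ sites. Removing its couplings to the exterior changes $\beta H$ by at most $C|z|/(\ell\zeta)$. We therefore estimate the partition function of the isolated box, normalized by that of the superexchange alone.

For a lower bound, let $\vec\mu$ be a vector with $|\vec\mu|\in\mathcal M$. The kernel $e^{-r/\lambda}$ is positive definite. Its quadratic form is thus bounded below by its tangent at the field equal to $\vec\mu$ on all lattice sites of $z$. Up to $C|z|/(\ell\zeta)$, this replaces the ferromagnetic exponent by $\beta J\vec\mu\cdot\sum_i\vec S_i-\frac12\beta J|\vec\mu|^2|z|$. The partition function is at least

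$$
\exp\big\{|z|\,[\max\Phi-\zeta-C/(\ell\zeta)]\big\}.
$$

For an upper bound, replace $J_{ij}$ by its average over each pair of cells, with an error $C\zeta|z|$. Since $2\vec m_b\cdot\vec m_{b'}\le|\vec m_b|^2+|\vec m_{b'}|^2$, the ferromagnetic exponent is at most $\frac12\beta JV\sum_b|\vec m_b|^2+C\zeta|z|$. Cover the ball of radius 2 by finitely many balls of radius $\zeta$ centred in it. On the one with centre $\vec\mu$,

$$
|\vec m_b|^2\le2\vec\mu\cdot\vec m_b-|\vec\mu|^2+\zeta^2,
$$

so the cell contributes at most $\exp\{V[\Phi(|\vec\mu|)+C\zeta]\}$. For a deviating cell and $\zeta\le\varepsilon/2$, we have $\Phi(|\vec\mu|)\le\max\Phi-\Delta_\varepsilon$, with $\Delta_\varepsilon>0$ independent of $\zeta$.

Whatever the exterior spins, the box is thus weak with probability at most

$$
C_{\zeta,\ell}\exp\big\{-|z|\,[\varepsilon\Delta_\varepsilon-C\zeta-C/(\ell\zeta)]\big\}.
$$

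We choose $\zeta$ and $\ell$ to make the bracket positive. Conditioning box by box completes the proof. ∎

This already gives the upper bound in Theorem 1. Let $\mathcal N$ be the number of boxes and $\vec M$ the total spin. Except with probability $2^{\mathcal N}p^{\varepsilon\mathcal N}\le e^{-\mathcal N}$, at most $\varepsilon\mathcal N$ boxes are weak, and then $|\vec M|\le(m_++C\varepsilon)|\Lambda|$. Take $h_0>0$ with $2\beta h_0\ell^3V\le1$. Jensen's inequality for the disorder average gives $\Pi(h_0)-\Pi(0)\le h_0(m_++C\varepsilon)$, so $m_s\le m_++C\varepsilon$.

For the lower bound we assume henceforth that $m_->0$ and $\varepsilon\le m_-/6$.

### B. An auxiliary field with positive Fourier coefficients

Join two cells by an edge if they lie in the same box or in adjacent boxes. This graph has degree at most $D=7\ell^3$, distance $d$ and Laplacian $\nabla^2$. Let $G=(1-q\nabla^2)^{-1}$, so that $0<G\le1$ as an operator. Its rows give the endpoint distribution of a walk that jumps at rate $q$ per edge and stops at rate 1. Hence

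$$
0\le G_{bb'}\le(qD)^{d(b,b')},\qquad \sum_{b'\ne b}G_{bb'}=1-G_{bb}\le qD.
$$

Spins $i,j$ of the cells $b,b'$ satisfy $r_{ij}/\lambda\le C_1[1+d(b,b')]$, with $C_1$ independent of $\lambda$. Fix $q>0$ with $qD\le\min(\varepsilon/4,e^{-C_1})$, and put $\gamma=\frac12\beta J_0e^{-C_1}$. Then

$$
J'_{ij}:=\beta J_{ij}-\gamma G_{bb'}\in\big[\tfrac12\beta J_{ij},\,\beta J_{ij}\big].\tag{7}
$$

Given the spins, define $\vec\psi=\sqrt\gamma\,G\vec M_\bullet+\vec\xi$. Here $\vec M_\bullet=(\vec M_b)_b$, and the three components of $\vec\xi$ are independent centred Gaussian fields of covariance $G$. At fixed disorder, $\vec\psi$ has a density proportional to

$$
F(\vec\psi)\,\exp\Big[-\tfrac12\sum_b|\vec\psi_b|^2-\tfrac q2\sum_{\text{edges}}|\vec\psi_b-\vec\psi_{b'}|^2\Big],\tag{8}
$$

where

$$
F=\int d\vec S\,\exp\Big[\tfrac12\sum_{i,j}J'_{ij}\vec S_i\cdot\vec S_j-K\sum_{\langle ij\rangle}\vec S_i\cdot\vec S_j+\sqrt\gamma\sum_b\vec\psi_b\cdot\vec M_b\Big].
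$$

We now use the familiar reduction of Heisenberg spins to planar ones [12]. For a coordinate axis $u\in\{1,2,3\}$ of spin space, write the part of $\vec\psi_b$ transverse to $u$ as $\rho_be^{i\theta_b}$. We call $\theta_b$ the *longitude* about $u$.

**Lemma 3.** For large $\lambda$, every disorder configuration, and fixed $\psi_b^u$ and $\rho_b$, all Fourier coefficients of $F$ in the angles $\theta_b$ are nonnegative.

*Proof.* Fix also the components $S^u_j$, and write the transverse parts of the spins as $\rho_je^{i\phi_j}$. The couplings inside a cluster form a weight as in Lemma 1, with $A=(6K+2)n$.

Take two distinct clusters $\Gamma,\Gamma'$. The subtracted term in (7) is constant on $\Gamma\times\Gamma'$. Hence $J'_{ij}=\bar J(1+e_{ij})$ there, with $\bar J>0$ and $|e_{ij}|\le Cn/\lambda$. Choose $l\in\Gamma$ and a sign $\pm$ uniformly at random, and set

$$
v_i=1\pm\epsilon_0\delta_{il},\qquad v'_j=1\pm|\Gamma|\,e_{lj}/\epsilon_0 .
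$$

The mean of $v_iv'_j$ is $1+e_{ij}$. Both vectors satisfy the hypothesis of Lemma 1 once $Cn^2/\lambda\le\epsilon_0^2$. This holds for large $\lambda$, because $n^6/\lambda\to0$.

The transverse coupling between the two clusters is therefore a positive average of terms

$$
\mathrm{Re}\Big[\Big(\sum_{i\in\Gamma}v_i\rho_ie^{i\phi_i}\Big)\Big(\sum_{j\in\Gamma'}v'_j\rho_je^{-i\phi_j}\Big)\Big].
$$

The coupling of a cluster to its cell is $\sqrt\gamma\rho_b\,\mathrm{Re}[e^{-i\theta_b}\sum_j\rho_je^{i\phi_j}]$. Expand the exponentials of both kinds of coupling in their absolutely convergent series. Each term is a Fourier mode in $\theta$, times a nonnegative coefficient, times a product of integrals that are nonnegative by Lemma 1. Integration over the $S_j^u$ preserves the sign. ∎

### C. Alignment of neighbouring cells

Put $R=\sqrt\gamma V$, which is of order $\lambda^{3/2}$, and $R_0=m_-R/2$. Write $\hat\psi_b=\vec\psi_b/|\vec\psi_b|$.

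A cell is *noisy* if $|\vec\xi_b|>\varepsilon R$. Since $G\le1$, all cells of a set $\mathcal A$ are noisy with probability at most $(6e^{-\varepsilon^2R^2/6})^{|\mathcal A|}$, so noisy cells are rare. Every other cell satisfies

$$
|\vec\psi_b/R-\vec m_b|\le2\varepsilon.\tag{9}
$$

A cell is *strong* if $|\vec\psi_b|\ge R_0$. A cell that is neither deviating nor noisy is strong. An edge is *misaligned* if it joins strong cells with $|\hat\psi_b-\hat\psi_{b'}|>\delta$.

**Lemma 4.** For every fixed $\delta>0$, misaligned edges are rare.

*Proof.* Fix an axis $u$ and condition on all $\psi_b^u$ and $\rho_b$. By (8), the angles have weight $F\prod_ee^{K_e\cos\nabla_e\theta}$, with $K_e=q\rho_b\rho_{b'}$. Every factor has nonnegative Fourier coefficients. Keeping only the constant Fourier term for the edges of a set $\mathcal A$ therefore lowers the partition function. It follows that

$$
\Big\langle\prod_{e\in\mathcal A}e^{K_e(1-\cos\nabla_e\theta)}\Big\rangle\le\prod_{e\in\mathcal A}\frac{e^{K_e}}{I_0(K_e)}\le\prod_{e\in\mathcal A}C\sqrt{1+K_e},
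$$

where $I_0$ is the modified Bessel function.

Write $K_e(1-\cos\nabla_e\theta)=W_eY_u$, with $W_e=q|\vec\psi_b||\vec\psi_{b'}|\ge K_e$, and let $t=\hat\psi_b\cdot\hat\psi_{b'}$. Summing the squared components of the cross product gives $2\sum_uY_u\ge1-t^2$. Summing the transverse scalar products gives $\sum_uY_u\ge-2t$. Together these imply $\sum_uY_u\ge(1-t)/4$.

A misaligned edge thus has $Y_u\ge\delta^2/24$ for some $u$. For each fixed $u$, Markov's inequality bounds the probability of this event by a factor $C\sqrt{1+W_e}\,e^{-W_e\delta^2/24}$ per edge. This factor tends to zero, since $W_e\ge qR_0^2\to\infty$. ∎

## V. TWISTS AND VORTICES

We represent each box $z$ by its cell of largest $|\vec\psi_b|$, and write $\vec\psi_z$ for the field there. From now on, edges and plaquettes are those of the cubic lattice of boxes.

The factor $e^{-q|\vec\psi_z-\vec\psi_{z'}|^2/2}$ in (8) is a heat kernel. As in Ref. [13], we attach to each edge an independent Brownian bridge of duration $1/q$ from $\vec\psi_z$ to $\vec\psi_{z'}$. Put

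$$
\tau_0=12/(qR_0^2),\qquad a=1/(2\tau_0),
$$

and *mark* each plaquette independently with probability $3e^{-a}$. Note that $\tau_0\to0$ as $\lambda\to\infty$.

Fix an axis $u$. Let $\rho(t)$ be the distance of the bridge on $e$ from this axis, let $\tau_e=\int dt/\rho(t)^2$, and let $\eta_e\in\mathbb R$ be its total winding angle. The vorticity of a plaquette $P$ is the integer $\Omega_P=(2\pi)^{-1}\sum_{e\in P}\eta_e$, with the edges oriented around $P$. A plaquette is *eligible* if its four edges have $\tau_e\le\tau_0$. It is *closed* if it is eligible and unmarked and has $\Omega_P=0$.

Let $\mathcal F_u$ consist of the disorder, the set of closed plaquettes, and the $u$-components and distances to the axis of all fields and bridges. It determines the representatives.

**Lemma 5.** For large $\lambda$ and every real $\mathcal F_u$-measurable edge function $t$,

$$
\mathbb E\big[e^{\sum_et_e\eta_e}\,\big|\,\mathcal F_u\big]\le\exp\sum_e\tau_et_e^2 .\tag{10}
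$$

*Proof.* Given its radial path, planar Brownian motion has a centred Gaussian winding angle of variance $\tau_e$ [14]. Before we reveal the closed plaquettes, the conditional weight is therefore

$$
\tilde F(\theta)\prod_ee^{-\eta_e^2/2\tau_e},\qquad\eta\in\nabla\theta+2\pi\mathbb Z^{E}.
$$

Here $E$ is the set of edges, and $\tilde F$ is $F$ times the factors of (8) that carry no bridge. It has nonnegative Fourier coefficients.

Revealing the state of an eligible plaquette multiplies the weight by $e^{a\Omega_P^2}g_P(\Omega_P)$, in the manner of a random-cluster coupling [15]. For a closed plaquette, $g_P(\Omega)=(1-3e^{-a})\delta_{\Omega,0}$. For the others, $g_P(0)=3e^{-a}$ and $g_P(\Omega)=e^{-a\Omega^2}$ when $\Omega\ne0$. For $a\ge2$, the value at 0 exceeds the sum of all other values. In both cases $g_P$ is thus a positive mixture of the functions $e^{i\alpha\Omega}$.

The weight is now $\tilde F(\theta)\,e^{-\mathcal Q(\eta)/2}\prod_Pg_P(\Omega_P)$, where

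$$
\mathcal Q(\eta)=\sum_e\frac{\eta_e^2}{\tau_e}-2a\sum_{P\text{ eligible}}\Omega_P^2\ \ge\ \frac12\sum_e\frac{\eta_e^2}{\tau_e}.
$$

The inequality holds for all real $\eta$, because $\pi^2\Omega_P^2\le\sum_{e\in P}\eta_e^2$ and each edge lies in at most four plaquettes.

Let $Z(y)$ be the total weight with $\mathcal Q(\eta)$ replaced by $\mathcal Q(\eta-y)$. The product of the $g_P$ is a positive mixture of functions $e^{i\varkappa\cdot\eta}$. By Poisson summation, each of them contributes a fixed positive multiple of

$$
\sum_{j\in\mathbb Z^E}e^{i(\varkappa-j)\cdot y}\;e^{-\frac12(\varkappa-j)\cdot\mathcal Q^{-1}(\varkappa-j)}\int d\theta\,\tilde F(\theta)\,e^{ij\cdot\nabla\theta}.
$$

Apart from the phase that contains $y$, every factor is nonnegative. Hence $Z(y)\le Z(0)$, as in the standard bound for lattice Gaussians [16]. Completing the square with $y=\mathcal Q^{-1}t$ gives (10). ∎

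Let $\mathcal B_0(u)$ be the set of boxes that belong to a plaquette that is not closed. This set is determined by $\mathcal F_u$, but it need not be sparse, since the field may point along $u$.

We therefore introduce a second set $\mathcal D_0$, which does not refer to any axis. A box belongs to $\mathcal D_0$ if the $3\times3\times3$ block of boxes around it contains any of the following:

- a weak box, a noisy cell or a misaligned edge of the cell graph;
- a marked plaquette;
- a bridge that departs by more than $R_0/10$ from the segment joining its ends.

Given $\vec\psi$, the events of the last kind are independent and have probability at most $Ce^{-cqR_0^2}$. So membership in $\mathcal D_0$ is rare. Moreover, for $\delta\le1/20$,

$$
z\notin\mathcal D_0\ \text{ and }\ |\hat\psi_z^\perp|\ge\tfrac12\quad\Longrightarrow\quad z\notin\mathcal B_0(u),\tag{11}
$$

where $\perp$ denotes the part transverse to $u$. Indeed, on a plaquette containing $z$, all representatives are strong and have directions within $2\delta$ of $\hat\psi_z$. The four bridges then have a component of at least $0.3R_0$ along $\hat\psi_z^\perp$. This forces $\tau_e\le\tau_0$ and $\Omega_P=0$.

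## VI. LONG-RANGE ORDER

We use an induction on scales. It follows the general pattern of multiscale arguments with sparse defects, and Ref. [8] also uses tests on angular coordinates at successive scales.

A site of level $k$ is a cube of $L^k$ boxes on a side, so $\Lambda$ is the only site of level $k_*$. Distances at each level are measured in the maximum norm, in units of the sites of that level. For a site $B$ of level $k+1$, let $N(B)$ consist of the level-$k$ sites contained in the level-$(k+1)$ sites within distance 2 of $B$. It is a rectangle with sides between $L$ and $5L$. A set is *small* if its diameter is at most 6.

For large $L$, such a rectangle with a small rectangle removed has graph diameter at most $20L$. It is also simply connected, being a solid block with at most one rectangular cavity or notch.

### A. Block angles about a fixed axis

Fix $u$. We construct at each level an exceptional set $\mathcal B_k(u)$, angles $\Theta^{(k)}$ modulo $2\pi$ on the other sites, and real increments $\eta^{(k)}$ on the edges between those sites. They will satisfy $\eta^{(k)}\equiv\nabla\Theta^{(k)}$ modulo $2\pi$, and $\eta^{(k)}$ will sum to zero around every plaquette with no exceptional corner. At level 0 we take $\mathcal B_0(u)$, the longitudes and the windings.

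Put $B$ in $\mathcal B_{k+1}(u)$ if $\mathcal B_k(u)\cap N(B)$ is not small. Otherwise let $Q(B)$ be the smallest rectangle containing that set, and let $B^\circ=B\setminus Q(B)$. By simple connectivity, $\eta^{(k)}=\nabla\vartheta_B$ on $N(B)\setminus Q(B)$ for a real function $\vartheta_B$. We normalize it to have mean zero on $B^\circ$, and define

$$
\Theta^{(k+1)}_B=\Theta^{(k)}_b-\vartheta_B(b),\qquad\eta^{(k+1)}_{BB'}=\text{mean of }\vartheta_B\text{ over }B'^\circ .\tag{12}
$$

The first expression does not depend on the choice of $b\in N(B)\setminus Q(B)$.

To check consistency, take two or four nonexceptional sites $B_i$ forming an edge or a plaquette, with union $U$. Every $N(B_i)$ contains all level-$k$ sites within distance $L$ of $U$. If some $Q(B_i)$ meets $U$, there is an exceptional site within distance 6 of $U$. All the sets $\mathcal B_k(u)\cap N(B_i)$ then lie within distance 12 of $U$, so they coincide.

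In every case, therefore, $U\setminus Q(B_i)$ is the same connected set $\bigcup_jB_j^\circ$. On this set the functions $\vartheta_{B_i}$ differ by constants. Hence $\eta^{(k+1)}$ is antisymmetric, sums to zero around plaquettes, and equals $\nabla\Theta^{(k+1)}$ modulo $2\pi$.

Next, extend $\vartheta_B$ into $Q(B)$ by its value at one adjacent site. This multiplies the sum of its squared gradients by at most an absolute constant. The sets $B^\circ$ and $B'^\circ$ have at least $L^3/2$ sites each. The Poincaré inequality on $N(B)$, whose constant is $O(L^2)$, gives

$$
|\eta^{(k+1)}_{BB'}|^2\le\frac CL\sum_{e\subset N(B)\setminus Q(B)}|\eta^{(k)}_e|^2 .
$$

Each edge lies in at most 125 sets $N(B)$. So $\|\eta^{(k+1)}\|_2^2\le(C_0/L)\|\eta^{(k)}\|_2^2$, with $C_0$ absolute. We now fix $L$ large, with $L\ge18C_0$.

The map $\eta^{(0)}\mapsto(3^k\eta^{(k)})_{k\ge0}$ is linear, is determined by $\mathcal F_u$, and has squared norm at most 2. It involves only edges with $\tau_e\le\tau_0$. For real coefficients $t_{k,e}$ on the edges where the increments are defined, Lemma 5 gives

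$$
\mathbb E\Big[\exp\sum_{k,e}t_{k,e}\,3^k\eta_e^{(k)}\,\Big|\,\mathcal F_u\Big]\le\exp\Big(2\tau_0\sum_{k,e}t_{k,e}^2\Big).
$$

Call an edge of level $k$ *twisted about $u$* if $\eta_e^{(k)}$ is defined and exceeds $\omega2^{-k}$ in modulus. We apply Markov's inequality for each choice of signs and use $(3/2)^{2k}\ge2^k$. For distinct edges of levels $k_1,k_2,\dots$, this yields

$$
\mathbb P(\text{all are twisted about }u)\le\prod_i2\exp\big(-2^{k_i}\omega^2/8\tau_0\big).\tag{13}
$$

### B. Sparseness of the defects

Put $B$ in $\mathcal D_{k+1}$ if $\mathcal D_k\cap N(B)$ is not small, or if $N(B)$ contains a level-$k$ edge twisted about one of the three axes.

**Lemma 6.** For fixed $\delta$ and $\omega$, we have $\mathbb P(B\in\mathcal D_k)\le p_1^{2^k}$, where $p_1\to0$ as $\lambda\to\infty$.

*Proof.* We count binary trees, as is usual in renormalization arguments for percolation [17]. The event $B\in\mathcal D_k$ is witnessed by a tree rooted at $B$. A node $B'$ of level $j+1$ either has two descendants of level $j$ in $N(B')$, at distance at least 7 from each other, or is a leaf labelled by an axis and a twisted edge in $N(B')$. Nodes of level 0 are leaves that lie in $\mathcal D_0$.

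The number $t_k$ of possible trees satisfies $t_0=1$ and $t_{k+1}\le(5L)^6t_k^2+9(5L)^3$. Hence $t_k\le[2(5L)^6]^{2^k-1}$.

Everything below a node of level $j$ lies within less than $3L^j$ boxes of that node. Different leaves therefore carry different boxes or edges. Give weight $2^j$ to a leaf of level $j$, so that the total weight is $2^k$. There are four classes of leaves: those of level 0, and one class for each axis. One class has weight at least $2^k/4$. By the rarity of $\mathcal D_0$ or by (13), the tree occurs with probability at most $p^{2^k/4}$, where $p\to0$. Summing over trees proves the lemma. ∎

### C. A common direction

For $B\notin\mathcal D_{k+1}$, let $\hat Q(B)$ be the smallest rectangle containing $\mathcal D_k\cap N(B)$. The *children* of $B$ are the sites of $N(B)\setminus\hat Q(B)$. The *core* of $B$ is the set of boxes reached by passing repeatedly to children. The core of a box outside $\mathcal D_0$ is the box itself.

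Fix $\delta=\min\{\varepsilon,1/(3000L)\}$ and $\omega=\delta/(C_2L)$, where $C_2$ is a large absolute constant.

**Lemma 7.** If $B\notin\mathcal D_k$, the directions $\hat\psi_z$ on the core of $B$ are within $\delta$ of one another.

*Proof.* The claim is trivial at level 0. Assume it at level $k$, and let $B\notin\mathcal D_{k+1}$.

If $k=0$, adjacent children of $B$ have directions within $\delta$. If $k\ge1$, adjacent children have a child in common, so their cores overlap. In both cases the directions on the core of $B$ are within $(20L+1)\delta\le1/100$ of one another.

A unit vector has a coordinate of modulus at least $1/\sqrt3$. After relabelling the axes, $\hat\psi_z^1$ therefore has constant sign and modulus at least $1/2$ throughout the core. By (11), no box of the core lies in $\mathcal B_0(u)$, for $u=2,3$.

We now move upwards through the descendants of $B$, ending with $B$ itself. Let $B'$ be one of them, of level $j+1$, and suppose that its children are outside $\mathcal B_j(u)$. Then $\mathcal B_j(u)\cap N(B')\subset\hat Q(B')$. So $B'\notin\mathcal B_{j+1}(u)$, and its children lie outside $Q(B')$. Since $B'\notin\mathcal D_{j+1}$, no edge of $N(B')$ is twisted. By (12), the angle of $B'$ differs from that of each child by at most $20L\omega2^{-j}$.

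Summing over levels, all longitudes about $u$ on the core are within $40L\omega$ of $\Theta_B^{(k+1)}$. On each of the caps $\pm\hat\psi^1\ge1/2$, the direction is a Lipschitz function of its longitudes about the axes 2 and 3. Indeed, their tangents give $\hat\psi^3/\hat\psi^1$ and $\hat\psi^2/\hat\psi^1$. The directions are therefore within $CL\omega\le\delta$ of one another. ∎

*Proof of the lower bound in Theorem 1.* A box belongs to the core of $\Lambda$ if, at every level $k$, the site containing it is farther than 6 from $\mathcal D_k$. By Lemma 6, this fails with probability at most $13^3\sum_kp_1^{2^k}$, which is below $\varepsilon^2$ for large $\lambda$. With probability at least $1-\varepsilon$, the core thus contains a fraction at least $1-\varepsilon$ of the boxes.

Let $\hat e$ be the direction of one of them. In each box of the core, at least a fraction $1-\varepsilon$ of the cells do not deviate. These cells satisfy $|\vec\psi_b|/R\ge m_--3\varepsilon$. They are within $\delta$ of the direction of their representative, and hence within $2\delta$ of $\hat e$ by Lemma 7. Using (9) for these cells and $|\vec m_b|\le2$ for all others, we obtain

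$$
\mathbb P\big(|\vec M|\ge(m_--C\varepsilon)|\Lambda|\big)\ge1-\varepsilon,\tag{14}
$$

with $C$ absolute. This holds at fixed large $\lambda$ for every $k_*$, and it is long-range order in zero field.

For a set of disorder configurations of probability at least $1-2\varepsilon$, the event in (14) has thermal probability at least $1/2$. By rotation invariance, these configurations satisfy

$$
\langle e^{\beta h_0M^z}\rangle\ge\tfrac\varepsilon4\,e^{\beta h_0(1-\varepsilon)(m_--C\varepsilon)|\Lambda|}.
$$

For all other configurations this average is at least 1. Letting $k_*\to\infty$ gives $\Pi(h_0)-\Pi(0)\ge h_0(m_--C'\varepsilon)$ for every $h_0>0$. Hence $m_s\ge m_--C'\varepsilon$. ∎

*Proof of Theorem 2.* Deleting one spin changes the energy by at most $J+12J_{AF}+h_0$. For $h_0\le J$, the function $\tilde\Pi$ of the unpruned model therefore differs from $\Pi$ by at most $Ce^{-cn}$. By convexity, its magnetization is at least

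$$
\frac{\tilde\Pi(h_0)-\tilde\Pi(0)}{h_0}\ge m_s(\lambda)-\frac{2Ce^{-cn}}{h_0}.
$$

Take $h_0=J\exp(-\frac c2\lambda^{1/7})$ and apply Theorem 1. The magnetization increases with the field, so the bound also holds at all larger fields. ∎

## VII. CONCLUSION

We have proved that a dilute Heisenberg magnet with superexchange of arbitrary strength on its finite clusters is ferromagnetic at positive temperature, once the ferromagnetic couplings are sufficiently extended. This establishes the central prediction of Ref. [1] in that regime. The reduced-spin ansatz is replaced by the asymptotically exact functional (2). It gives the Curie temperature (5), the bound (4) at every superexchange strength, and the unsaturated moment (6).

The result has limits. The required range depends on $x$, $T$ and $J_{AF}$, and we have not estimated it. We therefore make no claim about the *ab initio* couplings of GaMnAs, about oscillating RKKY couplings, or about ground states at fixed range. Above $T_C$ we show that $m_s(\lambda)$ tends to zero, not that it vanishes at finite $\lambda$. Finally, Lemma 3 needs clusters much smaller than the range. For the unpruned model we reach stretched-exponentially small fields, and the strict zero-field limit remains open.
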